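\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of Korotyaev's estimate]
{A short proof of Korotyaev's estimate of 1D resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Schr\"odinger operator on the line or the half-line with a compactly
supported potential, Korotyaev bounded sums of negative powers of the
resonances and eigenvalues by means of Carleson's embedding theorem. We derive
his bound from one energy inequality and the maximum modulus principle. The same
argument covers the line and the half-line. It involves no moment of the
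potential, and it lowers the constant from $32$ to $11$.
\end{abstract}

\maketitle

\section{Introduction and main results}

We give an elementary proof of the main theorem of Korotyaev's paper \cite{K16}.
The theorem concerns the operator $H=-d^2/dx^2+q$ in three settings:
\begin{align*}
&\text{Case 1:}\quad \text{in } L^2(\R);\\
&\text{Case 2:}\quad \text{in } L^2(\R_+),\ \text{with the Dirichlet condition at } 0;\\
&\text{Case 3:}\quad \text{in } L^2(\R_+),\ \text{with the Neumann condition at } 0.
\end{align*}
Throughout, $\gamma>0$ and
\begin{equation}\label{q}
q \text{ is real},\qquad \supp q\subset[0,\gamma],\qquad
\|q\|=\int_0^\gamma|q(x)|\,dx<\infty .
\end{equation}
The Jost solutions $\psi_\pm(x,k)$ of the equation
\begin{equation}\label{eq}
-y''+qy=k^2y,\qquad k\in\C,
\end{equation}
are fixed by $\psi_+=e^{ikx}$ for $x\ge\gamma$ and $\psi_-=e^{-ikx}$ for
$x\le0$. They and their $x$-derivatives are entire in $k$, by the basic
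existence theorem for linear equations with integrable coefficients
\cite[Theorem 9.1]{Te14}. Put
\begin{equation}\label{F}
F(k)=\begin{cases}
ik\psi_+(0,k)+\psi_+'(0,k) & \text{in Case 1},\\
\psi_+(0,k) & \text{in Case 2},\\
\psi_+'(0,k) & \text{in Case 3}.
\end{cases}
\end{equation}
In Case 1 this is the Wronskian $\psi_-\psi_+'-\psi_-'\psi_+$, computed at
$x=0$. Let $k_1,k_2,\dots$ be the zeros of $F$, repeated according to
multiplicity. Those with $\Im k_n>0$ give the eigenvalues $k_n^2$ of $H$, and
the others are the resonances. For an entire function $f$ we write $\cN(r,f)$
for the number of its zeros, with multiplicity, in the disk $|k|\le r$.

Two earlier results on $\cN(r,F)$ are relevant here, and we quote them for
Case 1. If $[0,\gamma]$ is the convex hull of $\supp q$, then by Zworski
\cite{Z87}
\begin{equation}\label{Z}
\lim_{r\to\infty}\frac{\cN(r,F)}{r}=\frac{2\gamma}{\pi}.
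\end{equation}
Korotyaev \cite[Theorem 1.1]{K16} gave an explicit upper bound for every $r>0$.
It has the leading term $4\gamma r/(\pi\log2)$, a logarithmic term, and a term
depending on $\|q\|$ and on the moment $\|q\|_1=\int_0^\gamma x|q(x)|\,dx$.

We use the following counting bound instead. Its slope is larger, but it is
scale invariant and its proof is much shorter.

\begin{theorem}\label{T1}
Let $q$ satisfy \eqref{q}. Then in each of Cases 1--3
\begin{equation}\label{count}
\cN(r,F)\le 3+7\gamma r+\frac{\|q\|}{r}\qquad\text{for all } r>0 .
\end{equation}
\end{theorem}

The main result is stated in terms of Euler's beta integral
\[
Y_p=\int_\R\frac{dx}{(1+x^2)^{p/2}}
=\sqrt\pi\,\frac{\Gamma(\frac{p-1}2)}{\Gamma(\frac p2)},\qquad p>1 .
\]

\begin{theorem}\label{T2}
Let $q$ satisfy \eqref{q} and let $p>1$. Then in each of Cases 1--3
\begin{equation}\label{all}
\sum_{n}\frac1{(|k_n|^2+4)^{p/2}}\le\frac{Y_p}{2}\,\bigl(3+7\gamma+\|q\|\bigr).
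\end{equation}
In particular, for either choice of sign,
\begin{equation}\label{main}
\sum_{\pm\Im k_n\le0}\frac1{|k_n\mp2i|^{p}}
\le 11\,Y_p\Bigl(1+\frac\gamma\pi+\|q\|\Bigr).
\end{equation}
\end{theorem}

\noindent{\bf Remark.} 1) Theorem 1.2 of \cite{K16} is \eqref{main} with the
right-hand side $CY_p(1+\gamma/\pi+\cQ)$, where $C\le2^5$ and
\[
\cQ=\begin{cases}\max\{\|q\|,\|q\|_1\}&\text{in Case 1},\\
2\|q\|\max\{1,\gamma\}&\text{in Cases 2 and 3}.\end{cases}
\]
Since $\|q\|\le\cQ$, that theorem follows in full, with $C=11$.

2) The formula printed in \cite{K16} has $|k_n-2i|$ for both signs. For the
resonances this agrees with \eqref{main}. For the upper half-plane it is a
misprint for $|k_n+2i|$, which appears at the end of the introduction of that
paper. The correction is necessary because $2i$ can be a zero of $F$. For
example, in Case 1 take $q=-8$ on $[0,\pi/4]$. Then $\cos(2x-\pi/4)$ extends
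from this interval to an eigenfunction with eigenvalue $-4$.

3) The proof in \cite{K16} estimates the Wronskian by an iteration series and
applies Jensen's formula about points running over the real axis. This shows
that the shifted zeros define a Carleson measure, and the embedding theorem
\cite{C62} then gives Case 1. Cases 2 and 3 are reduced to Case 1 by even
extension of $q$. None of these steps is used below. Disks centered at the
origin suffice, and $Y_p$ comes from the integral test. A single inequality,
\eqref{energy}, bounds all three functions \eqref{F} from above and, on the
positive axis, from below.

4) From \cite{K16} we keep the idea of counting zeros by comparing the growth of
$F$ in the plane with a lower bound at a real point. The tools are classical.
Lemma \ref{L1}\,i) is a well-known substitute for Jensen's formula, see e.g.\
\cite{Ti71}. The energy in Lemma \ref{L2} is a standard device for second order
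equations; Datchev and Shapiro \cite{DS20} use it to estimate resolvents for
integrable potentials. The conservation of $\Im(\overline{y}y')$ is the
identity behind the unitarity of the scattering matrix, which supplies the lower
bound in \cite{K16}.

\medskip

Other proofs of \eqref{Z} are due to Froese \cite{F97} and Simon \cite{S00}.
Hitrik \cite{H99} estimated the number of resonances of rapidly decaying
potentials in disks and strips. Korotyaev \cite{K14} carried the Carleson
measure method over to massless Dirac operators, and the normalizing factor
$e^{-ik\gamma}$ used below appears there too. Cuenin \cite{Cu22} obtained
counting bounds with explicit dependence on the potential in odd dimensions
$d\ge3$.

\section{Proof}

\subsection{Estimates for entire functions}
The first lemma passes from growth to the number of zeros, and from the number of
zeros to the sum.

\begin{lemma}\label{L1}
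Let $f\not\equiv0$ be an entire function with zeros $z_1,z_2,\dots$, repeated
according to multiplicity.

{\rm i)} For every $r>0$,
\[
3^{\cN(r,f)}|f(r)|\le\max_{|k|=7r}|f(k)| .
\]

{\rm ii)} If $A>0$ and $\cN(r,f)\le Ar$ for all $r\ge1$, then
\[
\sum_n(|z_n|^2+4)^{-p/2}\le \tfrac12AY_p\qquad\text{for all } p>1 .
\]
\end{lemma}

\begin{proof}
Order the zeros so that $|z_1|\le|z_2|\le\dots$.

i) Let $N=\cN(r,f)$ and $P(k)=\prod_{n\le N}(k-z_n)$. Then $|P(r)|\le(2r)^N$,
while $|P(k)|\ge(6r)^N$ for $|k|=7r$. The maximum modulus principle for the
entire function $f/P$ gives
$|f(r)|\le(2r)^N(6r)^{-N}\max_{|k|=7r}|f(k)|$.

ii) Put $r_n=(|z_n|^2+3)^{1/2}$. Then $n\le\cN(r_n,f)\le Ar_n$, so the sum
equals
\[
\sum_n(1+r_n^2)^{-p/2}
\le\sum_{n\ge1}\Bigl(1+\frac{n^2}{A^2}\Bigr)^{-p/2}
\le\int_0^\infty\Bigl(1+\frac{x^2}{A^2}\Bigr)^{-p/2}dx=\frac{AY_p}2 .
\qedhere
\]
\end{proof}

\subsection{Estimates of resonances}
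Let $y(x)=e^{-ik\gamma}\psi_+(x,k)$. This is the solution of \eqref{eq} with
$y(\gamma)=1$ and $y'(\gamma)=ik$. Put $a=iky(0)$ and $b=y'(0)$, and define an
entire function of $k$ by
\[
f=a+b\ \text{ in Case 1},\qquad f=a\ \text{ in Case 2},\qquad
f=b\ \text{ in Case 3}.
\]
By \eqref{F}, $f=e^{-ik\gamma}F$ in Cases 1 and 3, and $f=ike^{-ik\gamma}F$ in
Case 2. Hence $\cN(r,F)\le\cN(r,f)$.

\begin{lemma}\label{L2}
For all $k\in\C\setminus\{0\}$ and all $r>0$,
\[
|f(k)|\le2|k|\exp\Bigl(\gamma|\Im k|+\frac{\|q\|}{2|k|}\Bigr),\qquad
|f(r)|\ge\frac r{\sqrt2}\exp\Bigl(-\frac{\|q\|}{2r}\Bigr).
\]
\end{lemma}

\begin{proof}
The energy $E(x)=|ky(x)|^2+|y'(x)|^2$ is absolutely continuous, and \eqref{eq}
gives
\[
E'=2\Re\bigl[(q+|k|^2-k^2)\,y\,\overline{y'}\,\bigr]
\qquad\text{almost everywhere}.
\]
Since $\bigl||k|^2-k^2\bigr|=2|k||\Im k|$ and $2|yy'|\le E/|k|$, we have
$|E'|\le(2|\Im k|+|q|/|k|)E$. As $E(\gamma)=2|k|^2$, Gronwall's inequality
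yields
\begin{equation}\label{energy}
|a|^2+|b|^2=E(0)\le2|k|^2\exp\Bigl(2\gamma|\Im k|+\frac{\|q\|}{|k|}\Bigr).
\end{equation}
The upper bound follows, because $|f|\le|a|+|b|\le\sqrt{2E(0)}$.

Now let $k=r>0$. Then $(\overline{y}y')'=|y'|^2+(q-r^2)|y|^2$ is real, so
$\Im(\overline{y}y')$ is constant and equals its value $r$ at $x=\gamma$. At
$x=0$ this says that $\Re(\overline ab)=r^2$. Hence $|a+b|\ge|a|$ and
$|a||b|\ge r^2$, and in all three cases
\[
|f(r)|\ge\min\{|a|,|b|\}\ge\frac{r^2}{\max\{|a|,|b|\}}\ge\frac{r^2}{\sqrt{E(0)}} .
\]
The lower bound now follows from \eqref{energy} with $k=r$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Lemma \ref{L1}\,i) and Lemma \ref{L2} give
\[
3^{\cN(r,F)}\le\frac{\max_{|k|=7r}|f(k)|}{|f(r)|}
\le14\sqrt2\,\exp\Bigl(7\gamma r+\frac{\|q\|}{14r}+\frac{\|q\|}{2r}\Bigr)
\le3^{\,3+7\gamma r+\|q\|/r},
\]
since $14\sqrt2<27$ and $e<3$.
\end{proof}

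\begin{proof}[\bf Proof of Theorem \ref{T2}]
By \eqref{count}, Lemma \ref{L1}\,ii) applies to $F$ with $A=3+7\gamma+\|q\|$.
This proves \eqref{all}. If $\pm\Im k\le0$, then $|k\mp2i|^2\ge|k|^2+4$.
Also $A/2\le11(1+\gamma/\pi+\|q\|)$, because $7\pi<22$. Thus \eqref{all}
implies \eqref{main}.
\end{proof}

\end{document}
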